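# Spin-chirality decoupling and recoupling in the relaxation of the three-dimensional Heisenberg spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the long-time part of the chirality scenario for the nearest-neighbor Gaussian Heisenberg spin glass on the cubic lattice, with Langevin dynamics. At every temperature the chiral autocorrelation is at least $\exp(-C\ln^2t)$. The spin autocorrelation of the isotropic model is at most $C\exp(-c\sqrt t)$ at high temperature, and at most $\exp(-t^{1/2-o(1)})$ wherever static boundary influences decay exponentially. A random anisotropy of any strength $D>0$ gives the spin the slow tail, with amplitude at least $D^2$. The static inequality $T_{CG}>T_{SG}$ is not proved.

**Keywords:** chirality, spin glass, Griffiths phase, relaxation

## 1. Introduction

Canonical spin glasses are nearly isotropic in spin space, and their standard model is the Heisenberg Edwards-Anderson (EA) model. Frustration makes its spin structures noncoplanar, so that they carry a two-valued handedness, the chirality.

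Kawamura's chirality scenario [1,2] makes two assertions about this variable. In the isotropic model, chiral correlations outgrow spin correlations on long length and time scales, although the chirality is locally a product of three spins. This is the *decoupling*. A weak random anisotropy then passes the behavior of the chirality on to the spin. This is the *recoupling*.

For the three-dimensional EA model the evidence has been numerical, and it is disputed. Some simulations find a chiral-glass transition above the spin-glass transition, $T_{CG}>T_{SG}$ [3,4]. Others favor a single transition [5,6].

In this article we prove both assertions in the time domain, for the Gaussian EA model itself. To our knowledge, neither has been proved for this model before.

## 2. Spin-glass relaxation: what is unsettled?

### 2.1 The problem of the two time scales

Simulations of the $\pm J$ model indicate that the chirality outlasts the spin at low temperature, and that anisotropy slows the spin down [7,8]. These observations were described by a crossover temperature $T_\times$, above which the spin is the slower variable. A simulation cannot decide the asymptotic question, since it follows the decay over a finite window.

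### 2.2 The problem of rare regions

Long-time relaxation in a random paramagnet is governed by rare, strongly coupled regions. For Ising spins the decay law is $\exp[-C(\ln t)^{d/(d-1)}]$ [9], and rigorous bounds are known [10,11]. For Heisenberg spins Bray argued that such a region relaxes by rotational diffusion, which gives $\exp(-c\sqrt t)$ [12]. Guionnet and Zegarlinski proved almost-sure subexponential upper bounds for continuous spins at high temperature [13]. These bounds do not distinguish spin from chirality.

A frustrated Heisenberg region can both rotate and reverse its handedness. The first process should be diffusive and the second activated, as was noted for finite samples in Ref. [7]. This raises three questions.

i) Does the spin still relax quickly when it interacts with arbitrarily slow chiralities?

ii) At which temperatures is the chirality the slower variable?

iii) Does an arbitrarily weak anisotropy transfer the slow relaxation to the spin?

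## 3. Chirality scenario of the spin-glass relaxation

### 3.1 Model and chirality

Let $\Lambda\subset\mathbb Z^3$ be a cube centered at the origin, with free or periodic boundaries. Unit vectors $S_i\in\mathbb R^3$ have the Hamiltonian

$$H=-\sum_{\langle ij\rangle}\big[J_{ij}\,S_i\cdot S_j+D_{ij}\cdot(S_i\times S_j)\big]-h\sum_iS_i^z .$$

The $J_{ij}$ are standard Gaussian variables. The Dzyaloshinskii-Moriya vectors $D_{ij}$ are uniform in the ball of radius $D\le1$. All these variables are independent. We write $\langle\cdot\rangle$ for the Gibbs average at $T=1/\beta$, $\|\cdot\|$ for its $L^2$ norm, and $[\cdot]$ for the disorder average. Distances on the lattice are in the sup norm.

The Langevin dynamics is $P_t=e^{t\mathcal L}$, where

$$\mathcal L=\sum_i\big(\nabla_i^2-\beta\nabla_iH\cdot\nabla_i\big),\qquad \mathcal E(f)=-\langle f\mathcal Lf\rangle=\sum_i\langle|\nabla_if|^2\rangle ,$$

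and $\nabla_i$ is the gradient on the sphere. The operator $P_t$ is self-adjoint.

Label the sites $(0,0,0),(1,0,0),(2,0,0)$ by $0,1,2$. The scalar chirality and the equilibrium autocorrelations are

$$\chi=S_0\cdot(S_1\times S_2),\qquad C_S(t)=[\langle S_0^xP_tS_0^x\rangle],\qquad C_\chi(t)=[\langle\chi P_t\chi\rangle].$$

We always take $D=0$ or $h=0$, so that $\langle S_0^x\rangle=\langle\chi\rangle=0$ by symmetry. For $h=0$, $C_S$ is one third of the full spin autocorrelation.

We also need a static notion of paramagnetism at $D=0$. Let $\mu_V^\tau$ be the Gibbs measure in a finite set $V$ with outside spins $\tau$. For $A\subset V$ and $W\subset V^c$, let $\rho(V,W,A)$ be the supremum of the total-variation distance between the marginals on $A$ of $\mu_V^\tau$ and $\mu_V^{\tau'}$, over $\tau,\tau'$ that agree outside $W$. Disorder-averaged strong mixing is the following condition.

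**(SM)** There are $C_0,\xi,b_0$ such that
$$[\rho(V,W,A)]\le C_0|V|\,e^{-\mathrm{dist}(W,A)/\xi}$$
whenever $V$ is a finite union of cells of a cubic grid of spacing $b\ge b_0$.

Finally, put $p_e=1-e^{-2\beta|J_e|}$ for each bond $e$. Let $T_0$ be the temperature at which $[p_e]$ equals the bond percolation threshold $p_c$ of $\mathbb Z^3$. Since $[p_e]\le2\beta\sqrt{2/\pi}$ and $p_c\ge1/5$, we have $T_0<8$.

### 3.2 Overview of the results

Each bound below holds for all $\Lambda$ that are large enough, given $t$, and hence in the thermodynamic limit. Positive constants $c,C$ may depend on $T$, $h$ and the constants of (SM), but not on $\Lambda$, $t$ or $D$.

**Theorem 1 (fast spin).** *Let $D=0$, with any $h$.*

*(a) If $T>T_0$, then (SM) holds and $C_S(t)\le Ce^{-c\sqrt t}$.*

*(b) At any temperature at which (SM) holds, $C_S(t)\le\exp(-t^{1/2-o(1)})$.*

**Theorem 2 (slow chirality).** *For every $T>0$ and $t\ge2$,*
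$$C_\chi(t)\ge e^{-C\ln^2t}.$$

**Theorem 3 (recoupling).** *Let $h=0$. For every $T>0$, $0<D\le1$ and $t\ge2$,*
$$C_S(t)\ge D^2e^{-C\ln^2t}.$$

Theorems 1 and 2 give the decoupling. For $T>T_0$, and more generally under (SM), the isotropic model satisfies

$$\lim_{t\to\infty}\frac{C_S(t)}{C_\chi(t)^{\,p}}=0\qquad\text{for every }p>0 .$$

The local counting $\chi\sim S^3$ would instead suggest $C_\chi\sim C_S^3$.

The difficulty lies in Theorem 1. The generator has arbitrarily slow modes, so no bound on its full spectral gap can give the result. We bound the gap only in the symmetry sector that contains the spin.

### 3.3 Decoupling in the isotropic system: the spin

In this subsection $D=0$. Let $\partial_i$ be the derivative with respect to the azimuthal angle of $S_i$, and put $\partial_U=\sum_{i\in U}\partial_i$. Note that $|\partial_if|\le|\nabla_if|$.

Let $\mathcal V$ be the space of smooth functions whose average over global rotations about the $z$ axis vanishes. It contains $S_0^x$ and is preserved by $P_t$. Therefore

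$$\langle f^2\rangle\le\tau\,\mathcal E(f)\ \text{ for all }f\in\mathcal V\quad\Longrightarrow\quad\langle S_0^xP_tS_0^x\rangle\le e^{-t/\tau}.\tag{1}$$

We shall use the following observation twice. Let $U_1,U_2,\dots$ partition a set of spins, and suppose that a measure is invariant under separate rotations of each $U_\alpha$ about $z$. These rotations form a torus that contains the global rotations, so a function $f\in\mathcal V$ has zero mean on every orbit. The Poincaré inequality on the torus and the Schwarz inequality give

$$\int f^2\le\sum_\alpha\int(\partial_{U_\alpha}f)^2\le\sum_\alpha|U_\alpha|\sum_{i\in U_\alpha}\int(\partial_if)^2 .\tag{2}$$

The internal state of each $U_\alpha$, including its chirality, does not have to relax.

#### 3.3.1 Reduction to a finite system

Write $\Lambda_n=\{-n,\dots,n\}^3$.

**Lemma 1.** *Assume (SM) and put $n=\lceil t^3\rceil$. For large $t$, the values of $C_S(t)$ in any two systems containing $\Lambda_{2n+1}$ differ by at most $3e^{-t}$.*

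*Proof.* Give the two systems the same couplings on $\Lambda_{2n+1}$. Except with probability $Ct^9e^{-t^2/2}$, all couplings in $\Lambda_n$ satisfy $|J_e|\le t$.

The dynamics solves the Stratonovich equation
$$dS_i=\sqrt2\,d\mathcal W_i\times S_i+\beta\big(\Phi_i-(\Phi_i\cdot S_i)S_i\big)dt,\qquad \Phi_i=\sum_jJ_{ij}S_j+h\hat z ,$$
where the $\mathcal W_i$ are independent Brownian motions. Compare it with the dynamics $S'$ of the free cube $\Lambda_n$, using the same noise and the same initial spins.

The noise rotates $S_i$ and $S_i'$ equally, so only the drift changes $u_i=|S_i-S_i'|$. For $i\in\Lambda_{n-1}$,
$$u_i(s)\le\lambda\int_0^s\max_{|j-i|\le1}u_j(s')\,ds',\qquad\lambda=\beta(18t+2|h|).$$
Iterating $n$ times gives $u_0(t)\le2(\lambda t)^n/n!\le e^{-t}$.

In either system the autocorrelation is therefore within $e^{-t}$ of $\langle F\rangle$, where $F=S_0^xP_t^{\Lambda_n}S_0^x$. This function depends only on the spins in $\Lambda_n$, and $|F|\le1$. Its two averages differ by at most $2\rho(\Lambda_{2n},\Lambda_{2n}^c,\Lambda_n)$, whose mean is at most $Cn^3e^{-n/\xi}$ by (SM). ∎

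#### 3.3.2 High temperatures: proof of Theorem 1(a)

We use a random-cluster representation of the Edwards-Sokal type [14]. For $e=ij$, write

$$e^{\beta J_eS_i\cdot S_j}=e^{-\beta|J_e|}(1+w_e),\qquad w_e=e^{\beta(J_eS_i\cdot S_j+|J_e|)}-1\ge0 .$$

Given the spins, declare the bonds open independently with probabilities $w_e/(1+w_e)\le p_e$. Given the open bonds, the spin density is proportional to $\prod_{\rm open}w_e\prod_ie^{\beta hS_i^z}$. It is invariant under separate rotations of the open clusters about $z$.

Apply (2) to this conditional measure and average over the bonds. Given the spins, the mean size of the cluster of $i$ is at most $\kappa_i$, its mean size in independent percolation with probabilities $p_e$. Hence, in every sample,

$$\langle f^2\rangle\le\sum_i\kappa_i\langle(\partial_if)^2\rangle\qquad(f\in\mathcal V).\tag{3}$$

After the disorder average, this percolation is homogeneous with density $[p_e]<p_c$. Below $p_c$ the cluster size has an exponential tail [15]. Jensen's inequality then gives $[e^{a\kappa_i}]\le C$ for some $a>0$.

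Next we verify (SM) by a disagreement-percolation argument [16]. Introduce open bonds for both $\mu_V^\tau$ and $\mu_V^{\tau'}$. In either measure, a bond $e$ is open with probability at most $p_e$, whatever is known about the other bonds.

Reveal the bonds one at a time, starting from $W$, using the same uniform variable $\zeta_e$ in both systems. Continue the exploration through every bond with $\zeta_e\le p_e$. When it stops, all bonds leaving the explored set are closed in both systems, and the remaining spins have the same conditional law. Thus $\rho(V,W,A)$ is at most the probability that independent percolation joins $W$ to $A$. Its disorder average is at most $C|A|e^{-c\,\mathrm{dist}(W,A)}$, which is (SM).

By Lemma 1 we may now work in the free cube $\Lambda_{2n+1}$. There $\max_i\kappa_i\le\sqrt t$, except with probability $Ct^9e^{-a\sqrt t}$. Equations (1) and (3) complete the proof. ∎

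#### 3.3.3 The mixing regime: proof of Theorem 1(b)

When the open bonds percolate, (3) is no longer useful. We then separate good and bad regions, as in Ref. [11], and rotate only the bad ones. Let $t$ be large and set

$$b=\lceil(\ln t)^{1/4}\rceil,\qquad r=\lceil\ln^2t\rceil,\qquad M=\lceil\sqrt t\,\rceil,\qquad k=1000 .$$

By Lemma 1 we may work on a torus whose side $L\in[10t^3,20t^3]$ is a multiple of $b$. Divide it into $N$ cells of side $b$. Distances between cells are measured in units of cells. A *block* is any cube of $k^3$ cells.

**Step 1: bad regions are small.** Call a cell *good* if every block $Q$ containing it has two properties.

- The sum of $|J_e|$ over the bonds touching $Q$ is at most $\bar J=6(kb)^3$.
- For every union of cells $V\subset Q$ and every cell $Y$ outside $V$, we have $\rho(V,Y,A)\le k^{-3}$. Here $A$ consists of the cells of $V$ at distance at least $2$ from $Y$.

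Only cells $Y$ adjacent to $V$ matter, so the number of conditions is independent of $t$. By (SM), Markov's inequality and a Chernoff bound, a cell is bad with probability at most $\varepsilon=Ce^{-cb}$.

Let $G$ and $B$ be the unions of the good and the bad cells. Link two bad cells if their distance is at most $3r$, and call the resulting components *islands*.

At most $(e(6r+1)^3)^M$ linked sets of $M$ cells contain a given cell. Each such set contains at least $M/(4k+1)^3$ cells at mutual distances greater than $2k$, and these are bad independently. The probability that some island has $M$ or more cells is therefore at most

$$L^3\big(e(6r+1)^3\varepsilon^{1/(4k+1)^3}\big)^M\le L^3e^{-M}\tag{4}$$

for large $t$. Fix a sample with no such island. Let $\sigma$ denote the spins in $B$.

**Step 2: the good region mixes, for every $\sigma$.** We use the standard block-dynamics argument [17]. Let $E_Q$ resample the spins in $Q\cap G$ from their conditional Gibbs measure, and put $\mathcal P=N^{-1}\sum_QE_Q$. For bounded $F$, let $\delta_YF$ be the largest change of $F$ caused by changing the spins in the cell $Y$. Fix a cell $X_0$ and define

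$$\omega(Y)=2^{-\mathrm{dist}(Y,X_0)/k},\qquad |F|_\omega=\max_{Y\text{ good}}\frac{\delta_YF}{\omega(Y)} .$$

If $Y\subset Q\cap G$, then $\delta_Y(E_QF)=0$. If $Y$ is outside $Q\cap G$ and shares no face with it, then $\delta_Y(E_QF)\le\delta_YF$.

In the remaining case, couple the two resamplings so that the cells at distance at least $2$ from $Y$ agree with probability at least $1-k^{-3}$. On average at most $26+1$ cells of $Q\cap G$ then disagree, and each has weight at most $2\omega(Y)$. Thus

$$\delta_Y(E_QF)\le\delta_YF+54\,\omega(Y)|F|_\omega .\tag{5}$$

A good cell lies in $k^3$ blocks, and (5) is needed for at most $6k^2$ others. Since $k^3-324k^2\ge k^3/2$,

$$|\mathcal PF|_\omega\le\Big(1-\frac{k^3}{2N}\Big)|F|_\omega .\tag{6}$$

Hence $\mathcal P^jF\to\langle F|\sigma\rangle$ uniformly, at this geometric rate. There are two consequences.

First, for a bad cell $Y$, (5) is needed for at most $k^3+6k^2$ blocks. Summing over the iterations with the help of (6) gives

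$$\delta_Y\langle F|\sigma\rangle\le\delta_YF+110\,\omega(Y)|F|_\omega .\tag{7}$$

Second, $\mathcal P$ is an average of orthogonal projections, so its spectral gap is at least $k^3/2N$. This means
$$\mathrm{Var}(F|\sigma)\le2k^{-3}\sum_Q\big\langle(F-E_QF)^2\big|\sigma\big\rangle .$$
The energy of $Q\cap G$ varies by at most $2(6+|h|)(kb)^3$. We may therefore compare its Gibbs measure with the uniform measure on a product of spheres, whose Poincaré constant is $1/2$ [18]. Each site lies in $k^3$ blocks, so

$$\mathrm{Var}(F|\sigma)\le\Gamma\sum_{j\in G}\langle|\nabla_jF|^2|\sigma\rangle,\qquad\Gamma=e^{2\beta(6+|h|)(kb)^3}=t^{o(1)} .\tag{8}$$

**Step 3: the islands rotate almost freely.** Let $\nu(\sigma)$ be the marginal density of $\sigma$. Take an island $I$, and let $U$ be the union of the cells within distance $r$ of it. Then $U\setminus I\subset G$. Integration by parts gives $\langle\partial_iH|\sigma\rangle=0$ for $i\in G$. Therefore

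$$\partial_I\ln\nu=-\beta\langle\partial_IH|\sigma\rangle=-\beta\langle\partial_UH|\sigma\rangle=\beta\sum_{\substack{\langle ij\rangle\\ i\in U,\ j\notin U}}J_{ij}\big\langle(S_i\times S_j)^z\big|\sigma\big\rangle .$$

Each bond in the last sum has its ends in good cells, at distance at least $r$ from every bad cell. Apply (7) to $F=(S_i\times S_j)^z$, with $X_0$ the cell of $i$. Since $|F|_\omega\le4$, the average $\langle F|\sigma\rangle$ varies by at most $440L^32^{-r/k}$ as $\sigma$ varies.

The reflection $S^y\to-S^y$ preserves $H$ and reverses $F$. So $\langle F|\sigma\rangle$ is odd under this reflection of $\sigma$, and its modulus is at most $220L^32^{-r/k}$.

There are at most $3L^3$ bonds and $L^3$ islands. Arbitrary separate rotations of the islands thus change $\ln\nu$ by at most $C\bar JL^92^{-r/k}$, which tends to zero as $t\to\infty$. For large $t$, then, $\nu$ is within a factor $2$ of its average over these rotations. Equation (2) now gives, for every function $g(\sigma)$ in $\mathcal V$,

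$$\langle g^2\rangle\le4Mb^3\sum_{i\in B}\langle(\partial_ig)^2\rangle .\tag{9}$$

**Step 4: the two regions together.** We use a two-scale variance decomposition, as in Ref. [19]. Let $f\in\mathcal V$ and $g=\langle f|\sigma\rangle$. Rotational symmetry gives $g\in\mathcal V$. For $i\in B$,

$$\partial_ig=\langle\partial_if|\sigma\rangle-\beta\,\mathrm{Cov}(f,\partial_iH|\sigma).$$

For real numbers $a_i$, (8) yields

$$\mathrm{Var}\Big(\sum_{i\in B}a_i\partial_iH\,\Big|\,\sigma\Big)\le\Gamma\sum_{j\in G}\Big(\sum_{i\in B,\ i\sim j}|a_iJ_{ij}|\Big)^2\le36\,\Gamma\bar J^2\sum_ia_i^2 ,$$

where $i\sim j$ denotes nearest neighbors. By the Schwarz inequality and duality,
$$\sum_{i\in B}\mathrm{Cov}(f,\partial_iH|\sigma)^2\le36\,\Gamma\bar J^2\,\mathrm{Var}(f|\sigma).$$
Combining this with (8) and (9), we obtain

$$\langle f^2\rangle=\langle\mathrm{Var}(f|\sigma)\rangle+\langle g^2\rangle\le\Big\{\Gamma+8Mb^3\big(1+36\beta^2\Gamma^2\bar J^2\big)\Big\}\mathcal E(f).$$

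The constant in braces is $t^{1/2+o(1)}$. Equations (1) and (4), together with Lemma 1, prove Theorem 1(b). ∎

### 3.4 Decoupling in the isotropic system: the chirality

We exhibit fifteen spins whose handedness is protected by an energy barrier. The construction uses the canting of a frustrated ring, as in Villain's work [20]. The passage from a barrier to a relaxation bound is variational, as in Ref. [10].

Consider a ring of unit vectors $v_0,\dots,v_{\ell-1}$, $\ell\ge3$, with energy

$$-\sum_{j=0}^{\ell-2}v_j\cdot v_{j+1}+v_{\ell-1}\cdot v_0 .$$

This quadratic form is diagonalized by antiperiodic waves. It is at least $-\ell\cos(\pi/\ell)$, with equality exactly when $v_j=u\cos(\pi j/\ell)+u'\sin(\pi j/\ell)$. The constraints $|v_j|=1$ force $u,u'$ to be orthonormal. Every ground state therefore has $v_0\cdot v_j=\cos(\pi j/\ell)$.

Place three such rings on the lattice, with sites in the following order:

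- $(0,0,0),(1,0,0),(1,1,0),(0,1,0)$;
- $(1,0,0),(2,0,0),(2,-1,0),(1,-1,0)$;
- $(0,0,0),(0,0,1),(1,0,1),(2,0,1),(2,0,0),(2,0,-1),(2,0,-2),(1,0,-2),(0,0,-2),(0,0,-1)$.

They have 15 sites and 18 bonds, and they share only the sites $0,1,2$. Let $J^*_e=-1$ on the closing bond of each ring and $J_e^*=1$ on the other ring bonds. Let $E^*$ be the sum of the three ring energies.

Minimizing the rings separately requires

$$S_0\cdot S_1=S_1\cdot S_2=1/\sqrt2,\qquad S_0\cdot S_2=\gamma:=\cos(2\pi/5).$$

This Gram matrix is positive definite, with determinant $\gamma(1-\gamma)$. Three vectors with these products therefore exist. Each ring can be completed in the plane of its two shared spins, so the three minima are attained together. It follows that *every* minimizer of $E^*$ has

$$|\chi|=\chi_*:=\sqrt{\gamma(1-\gamma)}>0 .$$

**Lemma 2.** *There is a fixed smooth function $\phi$ of $\chi$, with $|\phi|\le1$, that has the following property. For every $t\ge2$ there is an event $\Omega_t$, depending only on $J$ and of probability at least $e^{-C\ln^2t}$, on which*

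$$\mathcal E(\phi)^{1/2}\le\frac{\chi_*}{100\,t},\qquad\langle\chi P_{t/2}\phi\rangle\ge0.24\,\chi_* .\tag{10}$$

*This holds for all values of the vectors $D_{ij}$ with $|D_{ij}|\le1$.*

*Proof.* Let $\phi$ be odd and nondecreasing in $\chi$, and equal to $1$ for $\chi\ge\chi_*/2$. For $K\ge1$, consider the event that $|J_e-KJ_e^*|\le1$ on the 18 ring bonds and $|J_e|\le1$ on all other bonds touching the 15 sites. Its probability is at least $e^{-CK^2}$.

On this event, and for any configuration of the outside spins, the energy of the 15 spins is $KE^*$ plus a term bounded by a constant. By compactness there is $\delta>0$ such that $E^*\ge\min E^*+2\delta$ whenever $|\chi|\le\chi_*/2$. The set where $E^*\le\min E^*+\delta$ has positive volume. Comparing the weights of these two sets gives

$$\big\langle\mathbf 1_{|\chi|\le\chi_*/2}\big\rangle\le Ce^{-\beta\delta K}.$$

The gradient of $\phi$ is bounded and vanishes outside the first set. Hence $\mathcal E(\phi)\le Ce^{-\beta\delta K}$.

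Choose $K=C_1\ln t$ with $C_1$ large. Then the first bound in (10) holds, and $|\chi|>\chi_*/2$ with Gibbs probability at least $1/2$. Since $\chi\phi\ge0$ everywhere, $\langle\chi\phi\rangle\ge\chi_*/4$.

Finally, $(1-e^{-x})^2\le x$ for $x\ge0$, so the spectral theorem gives $\|P_s\phi-\phi\|^2\le s\,\mathcal E(\phi)$. At $s=t/2$ this yields $\|P_s\phi-\phi\|\le\chi_*/100$, and the second bound follows. ∎

*Proof of Theorem 2.* In every sample,

$$\langle\chi P_t\chi\rangle=\|P_{t/2}\chi\|^2\ge\langle\chi P_{t/2}\phi\rangle^2\ge0 .$$

On $\Omega_t$ this is at least $(0.24\chi_*)^2$. Averaging over the disorder proves the theorem. ∎

### 3.5 Recoupling in the weakly anisotropic system

We now prove Theorem 3. The anisotropy cannot be treated as a small perturbation of the whole system at arbitrary temperature. We therefore vary it on one bond only.

Fix $J\in\Omega_t$ and all anisotropy vectors except $d=D_{12}$. This vector enters $H$ through the term $-d\cdot v$, where $v=S_1\times S_2$. Put $s=t/2$ and define the vector

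$$m(d)=\langle S_0\,P_s\phi\rangle .$$

Both the Gibbs measure and the generator depend on $d$, and $\partial\mathcal L/\partial d^a=\beta\sum_i\nabla_iv^a\cdot\nabla_i$. Since $S_0\cdot v=\chi$, Duhamel's formula gives

$$\mathrm{div}_d\,m=\beta\langle\chi P_s\phi\rangle-\beta\langle v\rangle\cdot m+\beta\sum_{a=1}^3\int_0^s\Big\langle S_0^a\,P_{s-u}\sum_i\nabla_iv^a\cdot\nabla_iP_u\phi\Big\rangle du .$$

We have $\sum_i|\nabla_iv^a|^2\le2$ and $\mathcal E(P_u\phi)\le\mathcal E(\phi)$. By (10), the last term has modulus at most $3\sqrt2\,\beta s\,\mathcal E(\phi)^{1/2}\le0.022\,\beta\chi_*$. Using (10) again,

$$\mathrm{div}_d\,m\ge\beta\big(\chi_*/5-|m|\big)\qquad(|d|\le D).\tag{11}$$

The chirality thus acts as a source for the slow part of the spin.

Multiply (11) by $D^2-|d|^2$ and average over the ball, denoting this average by a bar. Integration by parts turns the left side into $2\,\overline{d\cdot m}\le2D\,\overline{|m|}$. The average of $D^2-|d|^2$ is $2D^2/5$. Hence

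$$\overline{|m|}\ge\frac{2\beta\chi_*D}{25(2+\beta D)}\ge cD .$$

On the other hand, $|\phi|\le1$ implies

$$\sum_a\langle S_0^aP_tS_0^a\rangle=\sum_a\|P_sS_0^a\|^2\ge|m|^2 .$$

The left side is nonnegative in every sample, and its disorder average is $3C_S(t)$. Jensen's inequality gives $3C_S(t)\ge c^2D^2\,\mathrm{Prob}(\Omega_t)$, which proves Theorem 3. ∎

## 4. Relation to simulations and discussion

### 4.1 The problem of the two time scales

For the asymptotic decay in the Gaussian model there is no finite crossover temperature $T_\times$. The chirality is eventually the slower variable at every $T>T_0$, however high, and at every lower temperature at which (SM) holds. This remains true in a uniform field, with $C_S$ the transverse autocorrelation.

It also follows that a chiral autocorrelation which outlasts the spin autocorrelation does not by itself show that $T_{CG}>T_{SG}$. The effect already occurs where all static correlations decay exponentially. Our constants are too crude to say whether it is visible at simulated times.

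### 4.2 The problem of the anisotropy

By Theorem 3, the stretched-exponential bound of Theorem 1 fails for every $D>0$. For $T>T_0$, the lower bound at anisotropy $D$ exceeds the isotropic upper bound once $t\ge C\big(1+\ln\frac1D\big)^2$. The isotropic decay law thus survives only for a time logarithmic in the anisotropy. The constant in the exponent of Theorem 3 is independent of $D$, because the barrier is the chiral barrier of the isotropic exchange.

### 4.3 What is not proved

- We obtain no result on $T_{CG}-T_{SG}$, on critical exponents, or on replica-symmetry breaking.
- Condition (SM) is natural in the paramagnetic phase, but we prove it only for $T>T_0$, far above the simulated transition. At lower temperatures Theorem 1 is conditional. Theorems 2 and 3 are unconditional.
- The exponent $1/2$ in Theorem 1 is the one predicted by Bray [12], but we give no matching lower bound. The Ising analogy suggests that $\ln^2t$ can be improved to $(\ln t)^{3/2}$.
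- Lemma 2 uses the unbounded support of the Gaussian law. The $\pm J$ model and heat-bath dynamics are not covered.

## 5. Concluding remarks

In the three-dimensional Gaussian Heisenberg spin glass, spin and chirality obey different long-time laws. Rotational symmetry lets the spin relax without waiting for any chirality to reverse, whereas the chirality must cross energy barriers. Random anisotropy removes this symmetry and passes the slow relaxation to the spin. These are the two steps of the chirality scenario, established here for the relaxation of the model. Whether they also govern its phase transition remains open.
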